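\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{nota}[teo]{Notations}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Gop}{\cG^{\rm op}}
\newcommand{\duv}{\mathcal D^{SG}_{\cV}(\cF)}
\newcommand{\duvw}{\mathcal D^{SG}_{\cV,\,w}(\cF)}
\newcommand{\EOE}{\hfill$\triangle$}
\newcommand{\pausa}{\medskip\noindent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Optimal shift generated oblique duals\\ without majorization}
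\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Benac, Massey and Stojanoff: among the shift generated oblique duals of a frame of translates whose norm is bounded below by a given constant, a single dual minimizes every non-decreasing convex potential. We write this dual down explicitly, and we check its optimality one fiber at a time, after subtracting from the convex function a supporting line at the water level. The spectral and geometrical structure of all minimizers then follows by differentiating a quadratic function. The matrix analysis involved reduces to the spectral theorem and the min-max principle.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cV$ and $\cW$ be finitely generated shift invariant subspaces with $\cV\oplus\cW^\perp=L^2(\R^k)$, and suppose that the integer translates $E(\cF)$ of a finite family $\cF=\{f_i\}_{i=1}^n$ form a frame for $\cW$. A shift generated (SG) oblique dual of $E(\cF)$ is a Bessel system of translates $E(\cG)$, with $\cG=\{g_i\}_{i=1}^n$ in $\cV$, such that
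\begin{equation}\label{eq recons}
f=\sum_{\ell\in\Z^k}\ \sum_{i=1}^n\langle f,\tau_\ell\, g_i\rangle\ \tau_\ell f_i\qquad\text{for } f\in\cW,
\end{equation}
where $\tau_\ell$ is translation by $\ell$ (see \cite{CE}). A redundant frame has many such duals, and one would like to choose a well conditioned one. For finite frames, the spread of the spectrum of the frame operator is measured by the frame potential of Benedetto and Fickus \cite{BF} and, more generally, by the convex potentials of Massey and Ruiz \cite{MR}. Duals that minimize these potentials under a norm restriction were found in \cite{MRS}, and in \cite{BMS14} for oblique duality.

\pausa
In \cite{BMS}, Benac, Massey and Stojanoff carried convex potentials over to frames of translates. Their main result \cite[Theorem 5.7]{BMS} says that among the SG duals with $\sum_i\|g_i\|^2\ge w$ there is one that minimizes the potentials of all non-decreasing convex functions at once; \cite[Corollary 5.8]{BMS} describes the minimizers. Their proof has three parts. The lower bound comes from Lidskii's inequality and a submajorization theorem for decreasing rearrangements on an auxiliary probability space. The bound is shown to be attained through a description of the spectra of all SG duals, which rests on a measurable Fan--Pall theorem. The structure of minimizers comes from the equality cases in submajorization and in Lidskii's inequality. The same treatment of water-filling is used in the sequel \cite{BMS16}.

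\pausa
In this note we prove both results without any of those tools. The fibers of the problem are linked only by the norm restriction, which is linear in the frame operator. We therefore subtract from the convex function a supporting line at the water level $c$. The linear part is controlled by the norm restriction. What remains decreases up to $c$ and increases after $c$, and it can be minimized in each fiber separately, with no trace condition, by comparing eigenvalues term by term. The optimal dual is given by a one-line formula. The description of the spectra of all SG duals \cite[Theorem 4.11]{BMS} is neither used nor reproved.

\pausa
The ingredients have precedents. The additive model for duals in Lemma \ref{lem duals} appears in \cite{MRS,BMS14,BMS}. The inequalities \eqref{eq weyl} are Weyl's; for duals of finite frames they occur in \cite{MRS,KKL}. Formula \eqref{eq Z} is a fiberwise version of the singular value construction of Krahmer, Kutyniok and Lemvig \cite{KKL}. The argument closest to our lower bound is that of Kleywegt, Milz, Singh and Xie \cite{KMSX}. They relax a low rank update problem for a single matrix by means of Weyl's inequalities, and treat the resulting trace constrained problem by water-filling and majorization. Subtracting a supporting line is the classical Lagrange multiplier argument for water-filling (see \cite{CT}), and reductions to a quadratic cost are known in resource allocation \cite{SGH}. The stationarity argument in Lemma \ref{lem equality} is of the kind used for best low rank approximation \cite{EY}. Our contribution is to combine these devices so that the fibers decouple, and no comparison of partial sums or inverse eigenvalue problem is left.

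\pausa
Section \ref{sec prelim} collects the background on frames of translates and their duals. Section \ref{sec fiber} contains the matrix inequality and its case of equality. In Section \ref{sec main} we prove the theorem and describe the minimizers. A standard fact on measurable eigenvectors is proved in the Appendix.

\section{Preliminaries}\label{sec prelim}

Here we fix the setting and translate oblique duality into a condition on fibers.

\pausa
{\bf General notation.} We write $\I_n=\{1,\dots,n\}$, $\I_0=\emptyset$ and $\R^+=[0,\infty)$. For real numbers, $s\vee t=\max\{s,t\}$, $s\wedge t=\min\{s,t\}$ and $t^+=t\vee0$. The range of an operator $T$ is $R(T)$, and $v\otimes u$ is the operator $z\mapsto\langle z,u\rangle\,v$. Eigenvalues are always listed in non-increasing order, with multiplicity. A Bessel sequence $E$ has synthesis operator $T_E$ and frame operator $S_E=T_ET_E^*$. We abbreviate orthonormal basis to ONB.

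\subsection{Frames of translates and convex potentials}

Let $\T^k=[-1/2,1/2)^k$ with Lebesgue measure. The formula $\Gamma f(x)=(\hat f(x+\ell))_{\ell\in\Z^k}$ defines a unitary operator from $L^2(\R^k)$ onto $L^2(\T^k,\ell^2(\Z^k))$. For $\cG=\{g_i\}_{i\in\I_n}$ in $L^2(\R^k)$, put $E(\cG)=\{\tau_\ell\, g_i\}_{(\ell,i)\in\Z^k\times\I_n}$ and define
$$
T_\cG(x):\C^n\to\ell^2(\Z^k),\qquad T_\cG(x)\,e_i=\Gamma g_i(x),
$$
where $\{e_i\}$ is the canonical basis. We use the following standard facts \cite{Bo,RS}.
\begin{enumerate}
\item[(F1)] If $\cV$ is the closed span of $E(\cG)$, then $J_\cV(x)=R(T_\cG(x))$ depends only on $\cV$, up to a null set, and $f\in\cV$ if and only if $\Gamma f(x)\in J_\cV(x)$ a.e. Such a space $\cV$ is called finitely generated shift invariant (FSI).
\item[(F2)] $E(\cG)$ is Bessel if and only if $\|T_\cG(\cdot)\|$ is essentially bounded.
\item[(F3)] If $E(\cG)$ and $E(\cH)$ are Bessel, with $n$ generators each, then $\Gamma\,T_{E(\cG)}T_{E(\cH)}^*\Gamma^{-1}$ is pointwise multiplication by $T_\cG(x)T_\cH(x)^*$. In particular, it is zero if and only if these fibers vanish a.e.
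\end{enumerate}
Let $\cV$ be FSI and let $\cG\in\cV^n$ be such that $E(\cG)$ is Bessel. The fiber $T_\cG(x)T_\cG(x)^*$ of $S_{E(\cG)}$ vanishes on $J_\cV(x)^\perp$. We denote by $S_\cG(x)$ its restriction to the finite dimensional space $J_\cV(x)$, where traces will be taken. The \emph{convex potential} \cite{BMS} of a convex function $\varphi:\R^+\to\R^+$ is
$$
P^\cV_\varphi(E(\cG))=\int_{\T^k}\tr\varphi(S_\cG(x))\,dx .
$$
The integrand is measurable and essentially bounded, because the non-zero eigenvalues of $S_\cG(x)$ are those of the matrix $T_\cG(x)^*T_\cG(x)$. Since $\Gamma$ is unitary,
\begin{equation}\label{eq norm}
\sum_{i\in\I_n}\|g_i\|^2=\int_{\T^k}\tr S_\cG(x)\,dx .
\end{equation}

\subsection{Shift generated oblique duals}

Fix FSI subspaces with $\cV\oplus\cW^\perp=L^2(\R^k)$, and $\cF=\{f_i\}_{i\in\I_n}$ such that $E(\cF)$ is a frame for $\cW$. We denote by $\duv$ the set of Bessel sequences $E(\cG)$, with $\cG\in\cV^n$, that satisfy Eq.~\eqref{eq recons}. Those with $\sum_i\|g_i\|^2\ge w$ form the subset $\duvw$.

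\pausa
Let $Q$ be the projection onto $\cV$ along $\cW^\perp$ and put $L=Q\,S_{E(\cF)}^\dagger$, where $\dagger$ is the Moore--Penrose inverse. Then $L$ commutes with integer translations and maps $\cW$ isomorphically onto $\cV$. Hence, for $\cF^\#=\{Lf_i\}_{i\in\I_n}$, the system $E(\cF^\#)$ is a frame for $\cV$ with $T_{E(\cF^\#)}=L\,T_{E(\cF)}$. It is called the \emph{canonical $\cV$-dual}.

\begin{nota}\label{nota frame}
With the data above, we write:
\begin{enumerate}
\item $T(x)=T_{\cF^\#}(x)$ and $A(x)=S_{\cF^\#}(x)$, so that $R(T(x))=J_\cV(x)$ by (F1);
\item $d(x)=\dim J_\cV(x)$, $q(x)=n-d(x)$ and $r(x)=(d(x)-q(x))^+=(2d(x)-n)^+$;
\item $\lambda_1(x)\ge\dots\ge\lambda_{d(x)}(x)>0$ for the eigenvalues of $A(x)$;
\item $w_0=\sum_i\|Lf_i\|^2=\int_{\T^k}\tr A(x)\,dx$.\EOE
\end{enumerate}
\end{nota}

\begin{lem}\label{lem duals}
Let $\cG\in\cV^n$ be such that $E(\cG)$ is Bessel, and put $Z(x)=T_\cG(x)-T(x)$. Then $E(\cG)\in\duv$ if and only if $T(x)Z(x)^*=0$ a.e. In that case, for a.e.\ $x$,
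$$
S_\cG(x)=A(x)+B(x),\quad\text{where}\quad B(x)=Z(x)Z(x)^*|_{J_\cV(x)}\ge0\quad\text{and}\quad\rk B(x)\le q(x).
$$
\end{lem}

\begin{proof}
The operator $T_{E(\cF)}T_{E(\cG)}^*$ vanishes on $\cV^\perp$. So Eq.~\eqref{eq recons} says that it equals $Q^*$, the projection onto $\cW$ along $\cV^\perp$. Also $T_{E(\cF)}T_{E(\cF^\#)}^*=S_{E(\cF)}S_{E(\cF)}^\dagger Q^*=Q^*$. Thus duality means that
$$
T_{E(\cF)}\,(T_{E(\cG)}-T_{E(\cF^\#)})^*=0 .
$$
As $L$ is injective on $\cW$, the first factor may be replaced by $L\,T_{E(\cF)}=T_{E(\cF^\#)}$, and (F3) gives the equivalence. If $TZ^*=0$, then $(T+Z)(T+Z)^*=TT^*+ZZ^*$ and $\rk Z^*\le\dim\ker T=q$.
\end{proof}

\section{Water-filling in a single fiber}\label{sec fiber}

This section concerns one operator $A\ge 0$ on a Hilbert space of finite dimension $d$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_d$. Fix an integer $q\ge0$ and a level $c>0$. Put $r=(d-q)^+$ and
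\begin{equation}\label{eq b}
b_j=0\quad\text{for } j\in\I_r\,,\qquad b_j=(c-\lambda_j)^+\quad\text{for } r<j\le d .
\end{equation}
Note that $b_1\le\dots\le b_d$. We call an operator $B$ \emph{admissible} if $B\ge0$ and $\rk B\le q$. No condition is placed on its trace.

\begin{lem}\label{lem ineq}
Let $\psi:\R^+\to\R^+$ be convex with $\psi(c)=0$. Then, for every admissible $B$,
\begin{equation}\label{eq key}
\tr\psi(A+B)\ \ge\ \sum_{j\in\I_d}\psi(\lambda_j+b_j).
\end{equation}
\end{lem}

\begin{proof}
The eigenvalues $\mu_j$ of $A+B$ satisfy
\begin{equation}\label{eq weyl}
\mu_j\ge\lambda_j\quad(j\in\I_d)\qquad\text{and}\qquad\mu_{j+q}\le\lambda_j\quad(j\in\I_r).
\end{equation}
Both follow from the min-max principle $\lambda_j=\max_{\dim M=j}\,\min_{v\in M,\,\|v\|=1}\langle Av,v\rangle$ (see \cite[Chapter III]{Bh}). The first holds because $B\ge0$. For the second, the span of the first $j+q$ eigenvectors of $A+B$ meets $\ker B$ in dimension at least $j$, and $\langle Av,v\rangle\ge\mu_{j+q}\|v\|^2$ on this intersection.

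The function $\psi\ge0$ is non-increasing on $[0,c]$ and non-decreasing on $[c,\infty)$, and $\psi(t)=\psi(t\vee c)+\psi(t\wedge c)$. Therefore
\begin{equation}\label{eq terms}
\sum_{j\in\I_d}\psi(\mu_j)\ \ge\ \sum_{j\in\I_d}\psi(\mu_j\vee c)+\sum_{j\in\I_r}\psi(\mu_{j+q}\wedge c)\ \ge\ \sum_{j\in\I_d}\psi(\lambda_j\vee c)+\sum_{j\in\I_r}\psi(\lambda_j\wedge c).
\end{equation}
The last expression is $\sum_{j\le r}\psi(\lambda_j)+\sum_{j>r}\psi(\lambda_j\vee c)$, the right side of Eq.~\eqref{eq key}.
\end{proof}

\noindent
The next lemma is needed only for the description of the minimizers.

\begin{lem}[The case of equality]\label{lem equality}
In Lemma \ref{lem ineq}, suppose that $\psi$ is strictly convex and that equality holds in Eq.~\eqref{eq key}. Then there is an ONB $\{z_j\}_{j\in\I_d}$ such that
$$
Az_j=\lambda_j\,z_j\qquad\text{and}\qquad Bz_j=b_j\,z_j\qquad\text{for } j\in\I_d .
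$$
In fact, any ONB of eigenvectors of $A-B$, listed by non-increasing eigenvalue, has this property.
\end{lem}

\begin{proof}
Now $\psi$ is strictly monotone on each side of $c$. Equality in Eq.~\eqref{eq terms} thus forces $\mu_j\wedge c=c$ in each discarded term, and equal arguments in each pair of compared terms. These conditions do not involve $\psi$, so equality also holds for the function $(t-c)^2$. By Lemma \ref{lem ineq}, $B$ minimizes $\tr\,(A+B'-cI)^2$ over all admissible $B'$.

Put $D=A+B-cI$. The operators $B_s=(I+sD)B(I+sD)$, $s\in\R$, are admissible, so
$$
0=\frac{d}{ds}\Big|_{s=0}\tr\,(A+B_s-cI)^2=4\tr(DBD).
$$
Hence $B^{1/2}D=0$, and $BD=0=DB$. In particular $B$ commutes with $A$, and there is an ONB with $Az_j=\lambda_jz_j$ and $Bz_j=\beta_jz_j$. Since $BD=0$, each $\beta_j$ is either $0$ or $(c-\lambda_j)^+$. At least $r$ of the $\beta_j$ vanish, so their non-decreasing rearrangement satisfies $\beta_j^\uparrow\le b_j$ for all $j$.

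Next, $(\lambda_j+\beta_j-c)^2=(\lambda_j-c)^2-\beta_j^2$, and the same identity holds for $b_j$. Equality for $(t-c)^2$ therefore reads $\sum_j\beta_j^2=\sum_jb_j^2$, which gives $\beta^\uparrow=b$. In either list, a value $\beta>0$ occurs only at indices with $\lambda_j=c-\beta$. So we obtain $\beta_j=b_j$ by reordering the $z_j$ within the eigenspaces of $A$.

Finally, $\lambda_j$ and $-b_j$ are both non-increasing in $j$. Thus $(\lambda_j-b_j)_j$ is the ordered eigenvalue list of $A-B$, and two of its entries agree only if the corresponding $\lambda$'s agree and the corresponding $b$'s agree. Hence $A=\lambda_jI$ and $B=b_jI$ on the whole eigenspace of $A-B$ for $\lambda_j-b_j$. This proves the last claim.
\end{proof}

\section{Optimal SG duals with norm restrictions}\label{sec main}

We return to Notations \ref{nota frame}. One degenerate case has to be set aside first.

\begin{rem}\label{rem degenerate}
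In Lemma \ref{lem duals}, a dual has $Z(x)=0$ wherever $d(x)=0$, since $R(Z(x))\subseteq J_\cV(x)$. It also has $Z(x)=0$ wherever $d(x)=n$, since $T(x)$ is then injective. So $\duvw$ is empty for every $w>w_0$ unless
\begin{equation}\label{eq redundant}
\{x\in\T^k:\ 0<d(x)<n\}\quad\text{has positive measure.}
\end{equation}
This necessary condition is tacit in \cite[Theorem 5.7]{BMS}, whose proof divides by $\int_{\T^k} d(x)\wedge q(x)\,dx$.\EOE
\end{rem}

\begin{teo}[Optimal duals]\label{teo main}
Let $\cV,\cW$ be FSI subspaces with $\cV\oplus\cW^\perp=L^2(\R^k)$, let $E(\cF)$ be a frame for $\cW$ with $n$ generators that satisfies \eqref{eq redundant}, and let $w>w_0$. Then there is $\Gop=\{g_i^{\rm op}\}_{i\in\I_n}\in\cV^n$ such that:
\begin{enumerate}
\item $E(\Gop)\in\duv$ and $\sum_{i\in\I_n}\|g_i^{\rm op}\|^2=w$;
\item $P^\cV_\varphi(E(\Gop))\le P^\cV_\varphi(E(\cG))$ for all $E(\cG)\in\duvw$ and all non-decreasing convex $\varphi:\R^+\to\R^+$.
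\end{enumerate}
\end{teo}

\begin{proof}
\emph{The level.} The function
$$
\Phi(t)=\int_{\T^k}\ \sum_{j=r(x)+1}^{d(x)}(t-\lambda_j(x))^+\,dx\qquad(t\ge0)
$$
is continuous and $\Phi(0)=0$. It tends to infinity, since $r<d$ on the set in \eqref{eq redundant}. Fix $c>0$ with $\Phi(c)=w-w_0$, and define $b_j(x)$ by Eq.~\eqref{eq b} in each fiber.

\pausa
\emph{The dual.} We omit the variable $x$. Choose a measurable ONB $u_1,\dots,u_n$ of eigenvectors of the matrix $T^*T$, listed by non-increasing eigenvalue (Lemma \ref{lem meas}). Then $Tu_j=0$ for $j>d$, and the vectors $v_j=\lambda_j^{-1/2}\,Tu_j$, $j\in\I_d$, form an ONB of $J_\cV$ with $Av_j=\lambda_jv_j$. If $r<j\le d$ then $d<j+q\le n$, so we may define
\begin{equation}\label{eq Z}
Z=\sum_{j=r+1}^{d}b_j^{1/2}\ v_j\otimes u_{j+q}\,,\qquad\Gamma g_i^{\rm op}=(T+Z)\,e_i\quad(i\in\I_n).
\end{equation}
The field $Z$ is measurable, $\|Z\|^2\le c$, $R(Z)\subseteq J_\cV$ and $TZ^*=0$. By (F1), (F2) and Lemma \ref{lem duals}, $E(\Gop)\in\duv$ and
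\begin{equation}\label{eq Sop}
S_{\Gop}=\sum_{j\in\I_d}(\lambda_j+b_j)\ v_j\otimes v_j .
\end{equation}
By Eq.~\eqref{eq norm}, $\sum_i\|g_i^{\rm op}\|^2=w_0+\Phi(c)=w$.

\pausa
\emph{Optimality.} Let $a$ be the slope of a supporting line of $\varphi$ at $c$. Then $a\ge0$ because $\varphi$ is non-decreasing, and
$$
\psi(t)=\varphi(t)-\varphi(c)-a\,(t-c)
$$
is convex and non-negative, with $\psi(c)=0$. For $E(\cG)\in\duvw$, Eq.~\eqref{eq norm} gives
\begin{equation}\label{eq gap}
\begin{split}
P^\cV_\varphi(E(\cG))-P^\cV_\varphi(E(\Gop))={}&a\,\Big(\sum_{i\in\I_n}\|g_i\|^2-w\Big)\\
&+\int_{\T^k}\big[\tr\psi(S_\cG(x))-\tr\psi(S_{\Gop}(x))\big]\,dx .
\end{split}
\end{equation}
The first term is non-negative. So is the integrand, by Lemmas \ref{lem duals} and \ref{lem ineq} and Eq.~\eqref{eq Sop}.
\end{proof}

\begin{cor}[Structure of the minimizers]\label{cor structure}
Let $\Gop$ and $c$ be as in Theorem \ref{teo main} and its proof. Suppose that $E(\cG)\in\duvw$ satisfies $P^\cV_\varphi(E(\cG))=P^\cV_\varphi(E(\Gop))$ for some non-decreasing, strictly convex $\varphi:\R^+\to\R^+$. Then:
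\begin{enumerate}
\item $\sum_{i\in\I_n}\|g_i\|^2=w$;
\item there are measurable fields $z_j:\T^k\to\ell^2(\Z^k)$, $j\in\I_n$, such that for a.e.\ $x$ the family $\{z_j(x)\}_{j\in\I_{d(x)}}$ is an ONB of $J_\cV(x)$ and
\begin{align*}
A(x)&=\sum_{j=1}^{d(x)}\lambda_j(x)\ z_j(x)\otimes z_j(x),\\
S_\cG(x)-A(x)&=\sum_{j=r(x)+1}^{d(x)}(c-\lambda_j(x))^+\ z_j(x)\otimes z_j(x);
\end{align*}
\item every convex potential takes the same value at $E(\cG)$ and at $E(\Gop)$.
\end{enumerate}
In particular, the level $c$ is the same for all such $\cG$.
\end{cor}

\begin{proof}
Both terms on the right of Eq.~\eqref{eq gap} must vanish. Strict convexity gives $a\,c>\varphi(c)-\varphi(0)\ge0$, so $a>0$ and item 1 follows. The integrand vanishes a.e., so Lemma \ref{lem equality} applies to $A(x)$ and $B(x)=S_\cG(x)-A(x)$ for a.e.\ $x$. On each set where $d$ is constant, apply Lemma \ref{lem meas} to the matrix of $A(x)-B(x)$ in the measurable ONB $\{v_j(x)\}$. This gives a measurable ordered eigenbasis $\{z_j(x)\}_{j\in\I_{d(x)}}$ of $A(x)-B(x)$; put $z_j(x)=0$ for $j>d(x)$. Item 2 is now the last claim of Lemma \ref{lem equality}. It shows that $S_\cG(x)$ and $S_{\Gop}(x)$ have the same eigenvalues a.e., which gives item 3.
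\end{proof}

\begin{rem}
The operators $S_\cG$ in item 2 are the non-commutative water-fillings of $A$ at level $c$, in the sense of \cite[Definition 5.9]{BMS}. Each of them comes from an optimal dual, because Eq.~\eqref{eq Z} works with any measurable ordered eigenbasis of $A$ in place of $\{v_j\}$. Also, the proof of Theorem \ref{teo main} uses the monotonicity of $\varphi$ only for the sign of $a$. Hence $E(\Gop)$ minimizes every convex potential, monotone or not, among the SG duals with $\sum_i\|g_i\|^2=w$.\EOE
\end{rem}

\section{Appendix: measurable eigenvectors}

The following fact can be found in \cite{RS}. We include a proof for completeness.

\begin{lem}\label{lem meas}
Let $H(x)$ be a measurable field of Hermitian $m\times m$ matrices. Then its eigenvalues $h_1(x)\ge\dots\ge h_m(x)$ are measurable, and there is a measurable ONB $\{u_j(x)\}_{j\in\I_m}$ of $\C^m$ with $H(x)u_j(x)=h_j(x)u_j(x)$.
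\end{lem}

\begin{proof}
By the min-max principle, each $h_j$ is a continuous function of $H$. Suppose that $u_1,\dots,u_{j-1}$ have been chosen, and put $M=(H-h_jI)^2+\sum_{i<j}u_i\otimes u_i\ge0$. Then $\ker M=\ker(H-h_jI)\cap\{u_1,\dots,u_{j-1}\}^\perp$, which is non-zero. The orthogonal projection onto it is $\lim_{N\to\infty}e^{-NM}$, so it is measurable. Let $u_j$ be the first non-zero column of this projection, normalized.
\end{proof}

\end{document}
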